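\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}

\title{A short proof of existence and uniqueness for steady compressible
Navier-Stokes flow in a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

We give a short proof of Piasecki's theorem on steady compressible flow through a square,
with slip conditions for the velocity and prescribed inflow density: for data close to those
of a constant flow there is exactly one nearby solution in $W^2_p \times W^1_p$.
We compute the density from the velocity along streamlines and then update the velocity by solving
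the Lam\'e system. An average of this map with the identity contracts the energy norm,
and an exponential weight keeps the iterates bounded in $W^2_p$.
The proof needs no regularization, no coupled linearized system and no effective viscous flux.
We also show that our assumptions on the boundary data are necessary.

\section{Introduction and main results}

When a viscous compressible fluid passes through a domain, its velocity solves an elliptic
system, while its density is transported from the inflow part of the boundary.
Strong solutions of such problems were studied by Valli and Zaj\k{a}czkowski \cite{VZ}
and by Kweon and Kellogg \cite{KK}.
Piasecki \cite{P1} treated slip boundary conditions in a square, near a constant flow.
His proof combines elliptic regularization with the Leray-Schauder and Schauder theorems.
In \cite{P2} he gave a more direct argument, in a three-dimensional cylinder, by successive
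approximations. Each of its steps requires a Galerkin construction followed by a regularity proof.
Mucha and Piasecki \cite{MP} obtained a contraction by rewriting the whole system in
Lagrangian-type coordinates. Heat-conducting fluids are considered in \cite{PP}, and
Dirichlet conditions at the two ends of the channel in \cite{GJZ,Y}.

The proofs in \cite{P1,P2,MP} have a common core. They solve a linearized system in which
velocity and density are coupled, and they estimate its solution through the vorticity equation,
the Helmholtz decomposition and the effective viscous flux.
The purpose of this paper is to prove the theorem of \cite{P1} without any of these steps.

We now state the problem. Let $Q=(0,1)^2$. Its boundary $\Gamma$ consists of the left side
$\Gamma_{in}$, the right side $\Gamma_{out}$ and the union $\Gamma_0$ of the horizontal sides.
Let $n$ be the outer normal, $\tau=(-n^{(2)},n^{(1)})$ and
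${\bf D}(v)=\frac12(\nabla v+\nabla v^T)$. The velocity $v$ and the density $\rho$ satisfy
\begin{equation} \label{main_system}
\begin{array}{lcl}
\rho v\cdot\nabla v-\mu\Delta v-(\mu+\nu)\nabla\dv v+\nabla\rho^\gamma=0 & \mbox{in} & Q,\\
\dv(\rho v)=0 & \mbox{in} & Q,\\
2\mu\, n\cdot{\bf D}(v)\cdot\tau+f\,v\cdot\tau=b & \mbox{on} & \Gamma,\\
n\cdot v=d & \mbox{on} & \Gamma,\\
\rho=\rho_{in} & \mbox{on} & \Gamma_{in}.
\end{array}
\end{equation}
As in \cite{P1}, we assume throughout that $\mu>0$, $\nu+2\mu>0$, $\gamma>1$, $f>0$,
$2<p<\infty$, and $d=0$ on $\Gamma_0$. Function spaces on $\Gamma$ are understood side by side.
The distance of the data from those of the constant flow $\bar v=(1,0)$, $\bar\rho=1$ is
$$
\delta=\|b-f\tau^{(1)}\|_{W^{1-1/p}_p(\Gamma)}+\|d-n^{(1)}\|_{W^{2-1/p}_p(\Gamma)}
+\|\rho_{in}-1\|_{W^1_p(\Gamma_{in})}.
$$

Since $W^2_p(Q)\subset C^1(\overline Q)$, the data have to be compatible at the corners.
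Let a vertical side $S$ meet a horizontal side $S'$ at $P$, and let subscripts denote
restrictions to these sides. If $v\in C^1(\overline Q)$ and $n\cdot v=d$, then at $P$ we have
$v=d_Sn_S$, $\partial_1v^{(2)}=0$ and $\partial_2v^{(1)}=\partial_\tau d_S$.
Such a field therefore satisfies (\ref{main_system})$_3$ at the ends of all sides if and only if
\begin{equation} \label{comp}
b_S=\mu\,\partial_\tau d_S,\qquad
b_{S'}=-\mu\,\partial_\tau d_S+f\,d_S\,n_S\cdot\tau_{S'}\qquad\mbox{at each corner.}
\end{equation}

\begin{tw} \label{main}
Let $f\ge\frac12$. There are positive constants $\delta_0$, $E_0$ and $C$, depending only on
$p,\mu,\nu,\gamma,f$, with the following property. If (\ref{comp}) holds and $\delta\le\delta_0$,
then (\ref{main_system}) has a solution $(v,\rho)\in W^2_p(Q)\times W^1_p(Q)$ with
\begin{equation} \label{est_main}
E(v,\rho):=\|v-\bar v\|_{W^2_p(Q)}+\|\rho-\bar\rho\|_{W^1_p(Q)}\le C\delta\le E_0 .
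\end{equation}
It is the only solution with $E(v,\rho)\le E_0$.
\end{tw}

This is Theorem 1 of \cite{P1}, with an explicit threshold for the friction and a linear bound
in the data. Two hypotheses differ from the wording of the January 2009 version of \cite{P1},
which does not list (\ref{comp}) and measures $\rho_{in}-1$ in $W^{1-1/p}_p(\Gamma_{in})$.
(The proof there uses more, namely an extension of $\rho_{in}-1$ that is small in $W^2_p(Q)$,
see \cite[(2.2)]{P1}. The later papers \cite{P2,MP} use $W^1_p(\Gamma_{in})$.)
Both corrections are forced by the conclusion of the theorem.

\begin{prop} \label{necessary}
If $(v,\rho)\in W^2_p(Q)\times W^1_p(Q)$ solves (\ref{main_system}) and $E(v,\rho)$ is small enough,
then (\ref{comp}) holds, $\rho_{in}\in W^1_p(\Gamma_{in})$ and $\delta\le C\,E(v,\rho)$.
\end{prop}

For instance, however small $\epsilon\neq0$ is, there is no solution near the constant flow if
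$d=n^{(1)}$ and $b=f\tau^{(1)}+\epsilon$, or if $\rho_{in}=1+\epsilon g$ with
$g\in W^{1-1/p}_p\setminus W^1_p$. So the uncorrected wording is false, and
Theorem \ref{main} covers all data for which a sufficiently small perturbation
of the constant flow exists.

We use the most obvious solution operator $T$. Given a velocity, it solves the continuity
equation and then a Lam\'e system, with the pressure, convection and friction treated as known.
The difficulty is that $T$ gains no derivatives, and its Lipschitz constant need not be small.
Two observations overcome this. First, $I-T$ is strongly monotone in the energy norm, so that
$(1-\theta)I+\theta T$ is a contraction for small $\theta$. Second, integration along streamlines
has norm $O(1/k)$ in $L_p$ with the weight $e^{-kx_1}$, whereas the elliptic estimate feels this
weight only in terms of lower order. Hence $T$ halves a weighted norm of the second derivatives,
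up to terms controlled by the energy norm and the data.

The individual tools are not new. Averaging of monotone maps is due to Zarantonello \cite{Z},
and the weight is Bielecki's device for differential and Volterra equations \cite{B}.
The energy computation in Lemma \ref{lem_energy} is essentially the one used for uniqueness
in \cite{P1}. Symmetry is used to handle the corners already in \cite{P1,P2}.
Straightening the streamlines in order to express the density through the velocity is taken from
\cite{P2,MP}, and \cite{P2} also pairs a bound in a strong norm with convergence in a weak one.
What we add is that averaging and the weight together allow one to iterate the
decoupled equations directly, for all admissible viscosities.

In Section \ref{prelim} we define $T$, and in Section \ref{linear} we solve the two linear
problems that enter its definition. Section \ref{estimates} contains the two estimates
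for $T$, from which Theorem \ref{main} is deduced in Section \ref{final}.
The Appendix states the textbook facts (A1)--(A4) on which we rely
and proves Proposition \ref{necessary}. No result of the papers discussed above is assumed.

\section{Preliminaries} \label{prelim}

We omit $Q$ from the symbols of function spaces. Put $\lambda=\nu+2\mu$,
$\rot u=\partial_1u^{(2)}-\partial_2u^{(1)}$, $\nabla^\perp=(-\partial_2,\partial_1)$ and
$$
Lu=-\mu\Delta u-(\mu+\nu)\nabla\dv u=-\lambda\nabla\dv u-\mu\nabla^\perp\rot u .
$$
We work in the Banach spaces
\begin{align*}
X&=\{u\in W^2_p:\ n\cdot u=0\mbox{ on }\Gamma\},\\
Z&=\{B\in W^{1-1/p}_p(\Gamma):\ B\mbox{ vanishes at both ends of every side}\}.
\end{align*}
If $u\in X$, then $u^{(1)}=\partial_2u^{(1)}=0$ on the vertical sides and
$u^{(2)}=\partial_1u^{(2)}=0$ on the horizontal ones. Consequently
\begin{equation} \label{bdry}
2\,n\cdot{\bf D}(u)\cdot\tau=\rot u\ \mbox{ on }\Gamma,\qquad
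\rot u|_\Gamma\in Z,\qquad u\cdot\tau\in Z .
\end{equation}

We first remove the normal boundary data. By (A2) there is $U\in W^2_p$ with
$n^{(1)}U=d-n^{(1)}$ on the two vertical sides and $\|U\|_{W^2_p}\le C\delta$. Set
$$
v_0=\bar v+(U,0),\qquad B_0=b-2\mu\,n\cdot{\bf D}(v_0)\cdot\tau-f\,v_0\cdot\tau,\qquad
w_{in}=\log\rho_{in}.
$$
Then $n\cdot v_0=d$ on $\Gamma$, so (\ref{comp}) says exactly that $B_0\in Z$.
For small $\delta$ we have
\begin{equation} \label{data}
\|v_0-\bar v\|_{W^2_p}+\|B_0\|_Z+\|w_{in}\|_{W^1_p(\Gamma_{in})}\le C\delta .
\end{equation}

Let $X_r$ be the closed ball in $X$ with centre $0$ and radius $r$. Given $u\in X_r$,
put $v=v_0+u$ and let $w\in W^1_p$ solve
\begin{equation} \label{T1}
v\cdot\nabla w=-\dv v\ \mbox{ in }Q,\qquad w=w_{in}\ \mbox{ on }\Gamma_{in}.
\end{equation}
Then define $T(u)=z$, where $z\in X$ solves
\begin{equation} \label{T2}
Lz=-Lv_0-e^w\,v\cdot\nabla v-\nabla e^{\gamma w}\ \mbox{ in }Q,\qquad
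\mu\rot z=B_0-f\,u\cdot\tau\ \mbox{ on }\Gamma .
\end{equation}
Equation (\ref{T1}) is the continuity equation for $\rho=e^w$. In view of (\ref{bdry}),
the pair $(v,e^w)$ solves (\ref{main_system}) if and only if $T(u)=u$.

We always assume $\delta\le r\le r_0$, where $r_0\le1$ is so small that
$|\rho_{in}-1|\le\frac12$ and $\|v-\bar v\|_{C^1(\overline Q)}\le\frac12$ for all $u\in X_r$.
The letter $C$ stands for constants that depend only on $p,\mu,\nu,\gamma,f$.
In particular they are independent of $r$, $\delta$ and the parameter $k\ge1$ below.
Constants that may also depend on $k$ are written $C_k$.
On $X$ we use the energy product and a weighted seminorm:
$$
(u,\varphi)_*=\int_Q(\lambda\dv u\,\dv\varphi+\mu\rot u\,\rot\varphi)\,dx,\qquad
\|u\|_*^2=(u,u)_*,\qquad [u]_k=\|e^{-kx_1}\nabla^2u\|_{L_p}.
$$

\section{Solution of the linear problems} \label{linear}

\subsection{The Lam\'e system}

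For $z,\varphi\in X$, integration by parts gives
\begin{equation} \label{green}
(z,\varphi)_*=\int_QLz\cdot\varphi\,dx+\int_\Gamma\mu\rot z\;(\varphi\cdot\tau)\,d\sigma .
\end{equation}
On each side one of the components of $z$ vanishes identically, so
$$
\int_Q\big(|\dv z|^2+|\rot z|^2-|\nabla z|^2\big)\,dx=2\int_Q\det\nabla z\,dx
=2\int_\Gamma z^{(1)}\partial_\tau z^{(2)}\,d\sigma=0 .
$$
Each component vanishes on some side, so the Poincar\'e inequality applies.
Thus $\|\cdot\|_*$ is equivalent on $X$ to the norm of $H^1$.

\begin{lem} \label{lem_lame}
For $F\in L_p$ and $B\in Z$ there is exactly one $z\in X$ with $Lz=F$ in $Q$ and
$\mu\rot z=B$ on $\Gamma$. Moreover, for all $z\in X$ and $k\ge1$,
\begin{align}
\|z\|_{W^2_p}&\le C\big(\|Lz\|_{L_p}+\|\rot z\|_Z\big), \label{lame}\\
[z]_k&\le C\,\|e^{-kx_1}Lz\|_{L_p}+C_k\big(\|\rot z\|_Z+\|z\|_{W^1_p}\big). \label{lame_k}
\end{align}
\end{lem}

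\textbf{Proof.} Uniqueness follows from (\ref{green}).

\textbf{Step 1.} We reduce existence to the case $B=0$. Extend $B$ from each horizontal side
to an odd, $2$-periodic function of $x_1$. By (A3) the extension belongs to $W^{1-1/p}_p$.
By (A2) there is $\psi\in W^2_p\big((\mathbf R/2\mathbf Z)\times(0,1)\big)$ with
$-\mu\,\partial_2\psi=B$ for $x_2=0,1$. Replacing $\psi$ by its odd part in $x_1$, we also get
$\psi=0$ for $x_1=0,1$. Then $(\psi,0)\in X$, and $\mu\rot(\psi,0)$ equals $B$ on the horizontal
sides and $0$ on the vertical ones. A field $(0,\tilde\psi)$ constructed in the same way
takes care of the vertical sides. We subtract both fields.

\textbf{Step 2.} Let $B=0$. Extend $F$ to the torus $(\mathbf R/2\mathbf Z)^2$ so that $F^{(i)}$
is odd in $x_i$ and even in the other variable. The extension has mean zero. By (A4),
$G=\Delta^{-2}F$ belongs to $W^4_p$ on the torus, and it has the same parities as $F$. The field
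$$
z=-\lambda^{-1}\nabla\dv G-\mu^{-1}\nabla^\perp\rot G
$$
belongs to $W^2_p$ and satisfies $Lz=\Delta^2G=F$. The component $z^{(i)}$ is odd in $x_i$,
and $\rot z$ is odd in both variables. These functions are continuous and $2$-periodic,
hence $n\cdot z=\rot z=0$ on $\Gamma$.

\textbf{Step 3.} We have shown that the bounded map $z\mapsto(Lz,\mu\rot z|_\Gamma)$ is a bijection
of $X$ onto $L_p\times Z$. Its inverse is therefore bounded, which is (\ref{lame}).
Now let $\chi=e^{-kx_1}$ and apply (\ref{lame}) to $\chi z\in X$.
The differences $\nabla^2(\chi z)-\chi\nabla^2z$ and $L(\chi z)-\chi Lz$ are bounded pointwise by
$C_k(|z|+|\nabla z|)$, and $\rot(\chi z)=\chi(\rot z-kz^{(2)})$.
With the trace theorem this gives (\ref{lame_k}). $\square$

\subsection{The transport equation}

\begin{lem} \label{lem_transport}
Let $\|v-\bar v\|_{C^1(\overline Q)}\le\frac12$ and $v^{(2)}=0$ on $\Gamma_0$. Then
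\begin{equation} \label{tr_l2}
\|w\|_{L_2}\le C\,\|v\cdot\nabla w\|_{L_2}\qquad
\mbox{for all } w\in W^1_p \mbox{ that vanish on }\Gamma_{in}.
\end{equation}
For $g\in W^1_p$ and $w_{in}\in W^1_p(\Gamma_{in})$ there is exactly one $w\in W^1_p$ with
$v\cdot\nabla w=g$ in $Q$ and $w=w_{in}$ on $\Gamma_{in}$. For all $k\ge1$ it satisfies
\begin{equation} \label{tr_k}
\|w\|_{L_p}+\|e^{-kx_1}\nabla w\|_{L_p}\le\frac Ck\,\|e^{-kx_1}\nabla g\|_{L_p}
+C\big(\|g\|_{L_p}+\|w_{in}\|_{W^1_p(\Gamma_{in})}\big).
\end{equation}
\end{lem}

\textbf{Proof.} Let $a=v^{(2)}/v^{(1)}$, and let $Y(s,y)$ solve $\partial_sY=a(s,Y)$, $Y(0,y)=y$.
The constants $0$ and $1$ are solutions, so $Y$ is defined on $\overline Q$ and takes values in
$[0,1]$. It is of class $C^1$, and $\partial_yY=\exp\int_0^s\partial_2a(t,Y(t,y))\,dt$
lies between $1/C$ and $C$. Hence $\Phi(s,y)=(s,Y(s,y))$ is a $C^1$ diffeomorphism of
$\overline Q$ onto itself, with $|\nabla\Phi|,|\nabla\Phi^{-1}|\le C$.
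It fixes $\Gamma_{in}$ pointwise and preserves the first coordinate, and so also the weight $e^{-kx_1}$.

By the chain rule, a function $w\in W^1_p$ satisfies $v\cdot\nabla w=g$ and
$w|_{\Gamma_{in}}=w_{in}$ if and only if
\begin{equation} \label{formula}
(w\circ\Phi)(s,y)=w_{in}(y)+\int_0^sh(t,y)\,dt,\qquad h=\frac g{v^{(1)}}\circ\Phi .
\end{equation}
This proves (\ref{tr_l2}) and uniqueness. If $g$ and $w_{in}$ are in $W^1_p$, then
(\ref{formula}) defines a function $w\in W^1_p$, because
$$
\partial_s(w\circ\Phi)=h,\qquad \partial_y(w\circ\Phi)=w_{in}'+\int_0^s\partial_yh\,dt,\qquad
|\partial_yh|\le C\,(|g|+|\nabla g|)\circ\Phi .
$$
Finally,
$$
e^{-ks}\int_0^s\partial_yh(t,y)\,dt=\int_0^se^{-k(s-t)}\,e^{-kt}\partial_yh(t,y)\,dt .
$$
By Young's convolution inequality, the $L_p$ norm of this function is at most
$k^{-1}\|e^{-kt}\partial_yh\|_{L_p}$. Returning to the variable $x$ we obtain (\ref{tr_k}). $\square$

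\medskip
Lemmas \ref{lem_lame} and \ref{lem_transport} show that $T:X_r\to X$ is well defined.
By (\ref{data}), (A1) and (\ref{tr_k}) with $k=1$, the functions in (\ref{T1}) satisfy
\begin{equation} \label{small}
\|v-\bar v\|_{C^1(\overline Q)}+\|w\|_{L_\infty}+\|w\|_{W^1_p}\le C\big(\|u\|_{W^2_p}+\delta\big)\le Cr .
\end{equation}

\section{A priori estimates for the operator $T$} \label{estimates}

\subsection{Estimate in $H^1$}

\begin{lem} \label{lem_energy}
Let $f\ge\frac12$. There are $r\in(0,r_0]$ and $M\ge1$, depending only on $p,\mu,\nu,\gamma,f$,
such that for $\delta\le r$ and $u_1,u_2\in X_r$
\begin{align}
\|T(u_1)-T(u_2)\|_*&\le M\,\|u_1-u_2\|_*, \label{lip}\\
\big(T(u_1)-T(u_2),\,u_1-u_2\big)_*&\le\tfrac12\,\|u_1-u_2\|_*^2 . \label{mono}
\end{align}
\end{lem}

\textbf{Proof.} Let $v_i,w_i$ correspond to $u_i$, and put $u=u_1-u_2$, $w=w_1-w_2$ and
$z=T(u_1)-T(u_2)$. Subtracting the equations (\ref{T1}) we get
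\begin{equation} \label{dif}
v_1\cdot\nabla w=-\dv u-u\cdot\nabla w_2,\qquad w|_{\Gamma_{in}}=0 .
\end{equation}
By (A1) and (\ref{small}),
$\|u\cdot\nabla w_2\|_{L_2}\le\|u\|_{L_{2p/(p-2)}}\|\nabla w_2\|_{L_p}\le Cr\|u\|_*$.
Hence (\ref{tr_l2}) gives
\begin{equation} \label{w_l2}
\|w\|_{L_2}\le C\,\|u\|_* .
\end{equation}
Multiplying (\ref{dif}) by $w$ and integrating, we find, since $v_1^{(1)}>0$,
\begin{equation} \label{sign}
\int_Qw\dv u\,dx=-\frac12\int_{\Gamma_{out}}v_1^{(1)}w^2\,d\sigma
+\int_Q\Big(\frac12w^2\dv v_1-w\,u\cdot\nabla w_2\Big)dx\le Cr\,\|u\|_*^2 .
\end{equation}

We turn to (\ref{T2}). Write
$$
e^{w_1}v_1\cdot\nabla v_1-e^{w_2}v_2\cdot\nabla v_2=\partial_1u+R_1,\qquad
e^{\gamma w_1}-e^{\gamma w_2}=\gamma w+R_2,
$$
so that $R_1=(e^{w_1}v_1-\bar v)\cdot\nabla u+(e^{w_1}v_1-e^{w_2}v_2)\cdot\nabla v_2$.
By (\ref{small}) we have $|R_1|+|R_2|\le Cr(|u|+|\nabla u|+|w|)$ pointwise.
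Thus (\ref{green}) and (\ref{w_l2}) give, for every $\varphi\in X$,
\begin{equation} \label{identity}
(z,\varphi)_*=-\int_Q\partial_1u\cdot\varphi\,dx-f\int_\Gamma u\cdot\varphi\,d\sigma
+\gamma\int_Qw\dv\varphi\,dx+R(\varphi),
\end{equation}
where $R(\varphi)=\int_Q(R_2\dv\varphi-R_1\cdot\varphi)\,dx$ satisfies
$|R(\varphi)|\le Cr\|u\|_*\|\varphi\|_*$.

Each term on the right of (\ref{identity}) is bounded by $C\|u\|_*\|\varphi\|_*$, so the choice
$\varphi=z$ proves (\ref{lip}). For $\varphi=u$ the first two terms add up to
$$
-\int_\Gamma\Big(f+\frac{n^{(1)}}2\Big)|u|^2\,d\sigma\le0 .
$$
Together with (\ref{sign}) this gives $(z,u)_*\le Cr\|u\|_*^2$, and (\ref{mono}) follows
for small $r$. $\square$

\medskip
From now on $r$ and $M$ are fixed.

\subsection{Estimate in $W^2_p$}

\begin{lem} \label{lem_high}
There are $k\ge1$ and $N>0$, depending only on $p,\mu,\nu,\gamma,f$, such that for $\delta\le r$
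and $u\in X_r$
\begin{equation} \label{high}
\|T(0)\|_*\le N\delta,\qquad [T(u)]_k\le\tfrac12\,[u]_k+N\big(\|u\|_*+\delta\big).
\end{equation}
\end{lem}

\textbf{Proof.} Let $z=T(u)$. By (\ref{T2}) and (\ref{small}),
$|Lz|\le C(|\nabla^2v_0|+|\nabla v|+|\nabla w|)$ pointwise.
We use (\ref{tr_k}) with $g=-\dv v$, the bound (\ref{data}) and the trace theorem to obtain
$$
\|e^{-kx_1}Lz\|_{L_p}\le\frac Ck\,[u]_k+C\big(\|u\|_{W^1_p}+\delta\big),\qquad
\|\rot z\|_Z\le C\big(\|u\|_{W^1_p}+\delta\big).
$$
For $u=0$ and $k=1$, these bounds and (\ref{lame}) give $\|T(0)\|_*\le C\delta$.
For general $u$ and $k$ we insert them into (\ref{lame_k}):
$$
[z]_k\le\frac Ck\,[u]_k+C_k\big(\|u\|_{W^1_p}+\|z\|_{W^1_p}+\delta\big).
$$
Fix $k$ so that $C/k\le\frac18$. Since $\|\nabla^2u\|_{L_p}\le e^k[u]_k$, and likewise for $z$,
the interpolation inequality (\ref{int}) with a small $\eta$ yields
$$
[z]_k\le\tfrac14\,[u]_k+\tfrac12\,[z]_k+C_k\big(\|u\|_*+\|z\|_*+\delta\big).
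$$
By (\ref{lip}), $\|z\|_*\le M\|u\|_*+C\delta$, and (\ref{high}) follows. $\square$

\section{Proof of Theorem \ref{main}} \label{final}

Let $k$ and $N$ be as in Lemma \ref{lem_high}.

\medskip
\textbf{Step 1: Existence.} Put $\theta=1/(2M^2)$ and $T_\theta=(1-\theta)I+\theta T$.
Expanding the square and using (\ref{lip}) and (\ref{mono}), we get for $u_1,u_2\in X_r$
$$
\|T_\theta(u_1)-T_\theta(u_2)\|_*^2
\le\big[(1-\theta)^2+\theta(1-\theta)+\theta^2M^2\big]\|u_1-u_2\|_*^2=\kappa^2\|u_1-u_2\|_*^2,
$$
where $\kappa=\sqrt{1-\theta/2}<1$. Let $A=N/(1-\kappa)$ and
$$
K=\big\{u\in X:\ \|u\|_*\le A\delta,\ \ [u]_k\le2N(A+1)\delta\big\}.
$$
By (\ref{int}), $\|u\|_{W^2_p}\le C\delta$ on $K$. So $K\subset X_r$ if $\delta_0\le r$ is small enough.

The map $T_\theta$ sends $K$ into itself. Indeed, for $u\in K$ Lemma \ref{lem_high} gives
$$
\|T_\theta(u)\|_*\le\kappa\|u\|_*+\|T_\theta(0)\|_*\le(\kappa A+N)\delta=A\delta,\qquad
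[T(u)]_k\le2N(A+1)\delta,
$$
and the second bound passes to the convex combination $T_\theta(u)$ of $u$ and $T(u)$.

The set $K$ is bounded, closed and convex in the reflexive space $W^2_p$.
A sequence in $K$ that is Cauchy for $\|\cdot\|_*$ converges in $H^1$ and has a subsequence
converging weakly in $W^2_p$ to an element of $K$. The two limits agree, so $K$ is complete
for $\|\cdot\|_*$.

By the contraction principle, $T_\theta$ has a fixed point $u\in K$. Then $T(u)=u$, so
$(v,\rho)=(v_0+u,e^w)$ solves (\ref{main_system}). Since $\|u\|_{W^2_p}\le C\delta$,
the bounds (\ref{data}) and (\ref{small}) give $E(v,\rho)\le C\delta$.

\medskip
\textbf{Step 2: Uniqueness.} Choose $E_0\le r/2$ so small that $\|\rho-1\|_{W^1_p}\le E_0$ implies
$\rho\ge\frac12$. Decrease $\delta_0$ so that $\|v_0-\bar v\|_{W^2_p}\le r/2$ and
$C\delta_0\le E_0$ in (\ref{est_main}). If $(v,\rho)$ is a solution with $E(v,\rho)\le E_0$, then
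$u=v-v_0\in X_r$, and $\log\rho\in W^1_p$ is the unique solution of (\ref{T1}). Thus $T(u)=u$.
For two fixed points, (\ref{mono}) reads $\|u_1-u_2\|_*^2\le\frac12\|u_1-u_2\|_*^2$.
Hence the velocity is unique, and it determines the density. $\square$

\section{Appendix}

We have used the following standard facts, in which $2<p<\infty$.
For (A1)--(A3) see \cite{AF} and \cite[Chapter 1]{G}. Fact (A4) is the periodic form of the
Calder\'on-Zygmund estimate, see \cite[Chapter 9]{GT}.

\begin{itemize}
\item[(A1)] We have the continuous imbeddings $W^1_p\subset C(\overline Q)$ and $H^1\subset L_q$
for $q<\infty$. For every $\eta>0$ and $u\in W^2_p$,
\begin{equation} \label{int}
\|u\|_{W^1_p}\le\eta\,\|\nabla^2u\|_{L_p}+C(\eta)\,\|u\|_{L_2}.
\end{equation}

\item[(A2)] The trace is bounded from $H^1$ to $L_2(\Gamma)$ and from $W^m_p$ to
$W^{m-1/p}_p(\Gamma)$, $m=1,2$. For $s>0$ there is a bounded extension operator from $W^s_p(0,1)$ to
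$W^s_p(\mathbf R)$. If $\Omega$ is $\mathbf R\times(0,1)$ or $(\mathbf R/2\mathbf Z)\times(0,1)$,
then the map $\psi\mapsto(\psi,\partial_n\psi)$ from $W^2_p(\Omega)$ to
$W^{2-1/p}_p(\partial\Omega)\times W^{1-1/p}_p(\partial\Omega)$ has a bounded right inverse.

\item[(A3)] Let $1/p<s<1$, as is the case for $s=1-1/p$. Then $W^s_p(0,1)\subset C[0,1]$.
If a function in $W^s_p(0,1)$ vanishes at $0$ and $1$, its extension by zero belongs to
$W^s_p(\mathbf R)$.

\item[(A4)] On a flat torus, for each integer $m\ge0$, the Laplacian is an isomorphism between
the subspaces of $W^{m+2}_p$ and $W^m_p$ formed by the functions with mean zero.
\end{itemize}

\textbf{Proof of Proposition \ref{necessary}.} Write $E=E(v,\rho)$. Since $v\in C^1(\overline Q)$,
the boundary conditions hold up to the ends of each side, which gives (\ref{comp}).
The first two terms of $\delta$ are at most $CE$ by the trace theorem.
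For small $E$ the field $v$ satisfies the assumptions of Lemma \ref{lem_transport}, and
$w=\log\rho$ satisfies $\|w\|_{W^1_p}\le CE$ and $v\cdot\nabla w=-\dv v$.
So (\ref{formula}) holds with $g=-\dv v$ and $w_{in}=\log\rho_{in}$.
In that formula both $w\circ\Phi$ and $\int_0^sh\,dt$ have norm at most $CE$ in $W^1_p(Q)$.
The same is then true of their difference, the function $(s,y)\mapsto w_{in}(y)$.
Hence $\|w_{in}\|_{W^1_p(\Gamma_{in})}\le CE$, and therefore
$\|\rho_{in}-1\|_{W^1_p(\Gamma_{in})}\le CE$. $\square$

\end{document}
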